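\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the analyticity of diffusion semigroups\\ with curvature bounded below
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 47D07; Secondary 58J35, 60J60.
\endgraf {\it Key words and phrases}. Analytic semigroup, Bakry--\'Emery
curvature, Harnack inequality, volume doubling, torsion function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

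\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.}
Among the diffusion semigroups with Bakry--\'Emery curvature bounded below,
those which are analytic in the supremum norm are determined. They are exactly
the ones satisfying a Harnack inequality of Li--Yau type. In the symmetric
case, analyticity is further equivalent to volume doubling, to Gaussian
bounds, and to the spectral bound for the torsion function. The optimal
constants are compared up to absolute factors. In $\rr^n$, a one-sided
Lipschitz drift gives an analytic semigroup if and only if it is bounded.
\end{minipage}
\end{center}

\section{Introduction and main results}

Let $M$ be a complete, connected Riemannian manifold without boundary, with
distance $d$, and let $Z$ be a smooth vector field on $M$. The operator
$$L=\Delta+Z$$
is assumed to have \emph{Bakry--\'Emery curvature} bounded below: for some
$K\ge0$,
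\begin{equation}\label{curv}
\Ric(v,v)-\langle\nabla_vZ,v\rangle\ge-K|v|^2,\qquad v\in TM.
\end{equation}
The size of $Z$ is not restricted. The diffusion $X_t$ generated by $L$ does not
explode, and its semigroup is $P_tf(x)=\E_xf(X_t)$. We speak of the
\emph{symmetric case} when $Z=-\nabla V$. Then $P_t$ has a symmetric kernel
$p_t(x,y)$ with respect to $d\mu=e^{-V}d\mathrm{vol}$.

In the symmetric case, $P_t$ is analytic on $L^p(\mu)$ for $1<p<\infty$. On
$L^1(\mu)$, or equivalently in the supremum norm, this can fail, as it does for
the Ornstein--Uhlenbeck operator. The problem we consider is to decide when it
holds. Gaussian bounds for $p_t$ are a sufficient condition, by work of Ouhabaz
\cite{O} and Davies \cite{Da}. In the negative direction, Metafune and Priola
\cite{MP} found classes of unbounded drifts in $\rr^n$ for which analyticity
fails; see also \cite{PRS} for Lebesgue $L^p$ spaces.

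The situation is similar for the \emph{torsion function}
$w_\Omega(x)=\E_x\sigma_\Omega$, where $\sigma_\Omega$ is the exit time from the
open set $\Omega$. In the symmetric case, let
$$\lambda(\Omega)=\inf\Big\{\int|\nabla u|^2\,d\mu:\ u\in C_c^\infty(\Omega),\
\int u^2\,d\mu=1\Big\}.$$
For the Euclidean Laplacian, $\lambda(\Omega)\sup w_\Omega$ is bounded
independently of $\Omega$; see van den Berg and Carroll \cite{BC} and Vogt
\cite{V}. The extensions to other spaces in \cite{B,MW} start from heat kernel
bounds. Thus both properties are known consequences of kernel estimates, but we
know of no earlier converse.

We shall prove that under \eqref{curv} both implications can be reversed.
Fix a time horizon $\tau\in(0,\infty]$ with $K\tau\le1$. The value
$\tau=\infty$ is allowed when $K=0$.

\begin{defn}\label{def}
We denote by $A$, $H$ and $N$ the smallest numbers in $[1,\infty]$ such that,
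for all $x\in M$, $0<t<\tau$ and bounded Borel functions $f$,
\begin{align*}
|t\,\partial_tP_tf(x)|&\le A\,\|f\|_\infty,\\
P_{t/2}|f|(x)&\le e^{H}\,P_t|f|(x),\\
\E_x\,d(x,X_t)&\le\sqrt{Nt}.
\end{align*}
In the symmetric case, $D$ and $T$ are the smallest numbers in $[1,\infty]$
such that, for all balls and all nonempty open sets $\Omega$ with
$\lambda(\Omega)>0$,
\begin{align*}
\mu(B(x,2r))&\le e^{D+r^2/\tau}\,\mu(B(x,r)),\\
\lambda(\Omega)\,\min\{\tau,\sup w_\Omega\}&\le T.
\end{align*}
\end{defn}

For finite $\tau$, the condition $A<\infty$ says that $P_t$ is analytic in the
supremum norm, and $D<\infty$ that $\mu$ is uniformly locally doubling. For
$\tau=\infty$, they say that $P_t$ is bounded analytic and that $\mu$ is
doubling.

The first theorem does not need symmetry.

\begin{thm}\label{thm1}
Assume \eqref{curv}. If one of $A$, $H$, $N$ is finite, so are the other two,
and
\begin{equation}\label{main1}
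H\simeq N,\qquad N^{1/2}\ls A\ls N.
\end{equation}
In that case, for all Borel functions $f\ge0$,
\begin{equation}\label{harnack}
P_tf(x)\le\exp\Big(CN+C\,\frac{d(x,y)^2}t\Big)P_{2t}f(y),
\qquad x,y\in M,\quad 0<t<\tau/2.
\end{equation}
\end{thm}

Both exponents in \eqref{main1} are optimal; see Section~6. Symmetry closes the
gap between them.

\begin{thm}\label{thm2}
Assume \eqref{curv} and $Z=-\nabla V$. Then
\begin{equation}\label{main2}
A^2\simeq H\simeq N\simeq D\simeq T.
\end{equation}
If these numbers are finite, then for $x,y\in M$ and $0<t<\tau/2$,
\begin{equation}\label{gauss}
\frac{e^{-CN-Cd(x,y)^2/t}}{\mu(B(x,2\sqrt{Nt}))}\le p_t(x,y)\le
\frac{e^{CN-cd(x,y)^2/t}}{\mu(B(x,2\sqrt{Nt}))}.
\end{equation}
\end{thm}

All constants here are absolute. In particular, they do not involve the
dimension of $M$. In Euclidean space the criterion becomes explicit.

\begin{cor}\label{cor}
Let $b$ be a smooth vector field in $\rr^n$ such that
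$$\langle b(x)-b(y),x-y\rangle\le K|x-y|^2,\qquad x,y\in\rr^n.$$
The semigroup generated by $\Delta+b\cdot\nabla$ is analytic in the supremum
norm if and only if $b$ is bounded.
\end{cor}

\begin{rem}\rm
Let $\Ric+\nabla^2V\ge0$ and $\tau=\infty$. By Theorem~\ref{thm2}, bounded
analyticity on $L^1(\mu)$ implies two-sided Gaussian bounds of the type found by
Li and Yau \cite{LY}, and so does the bound for the torsion function.
Conversely, integration of a Gaussian lower bound gives doubling. These four
properties are therefore equivalent. If $V=0$, the Laplacian comparison
$\Delta d^2\le2\dim M$ gives $N\le2\dim M$, so $T$ and $A^2$ grow at most
linearly with the dimension. The curvature bound is used throughout our proofs,
and we make no claim about operators which do not satisfy it.
\end{rem}

Several of our arguments have known models. Separating the laws at two times by
concentration is familiar from the study of cutoff, see \cite{S}, and from
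random walks on groups, see \cite{EO}. Volume doubling was derived from
semigroup inequalities by Baudoin and Garofalo \cite{BG}, under a dimension
bound. The proof of \eqref{harnack} follows the growth lemma scheme of Krylov and
Safonov \cite{KS}. The estimate $A\ls N$ is in the spirit of Kato's criterion
\cite{K}, the estimate $T\ls N$ passes from $L^2$ to $L^\infty$ as in
\cite{BC,V}, and $A^2\ls N$ uses Nash's entropy method \cite{N}. The lower
bounds for $D$ and $T$ rest on Lemma~\ref{trap}, which produces an open set with
both a large eigenvalue and a long exit time.

Section~2 lists the known consequences of \eqref{curv} that we use, and
Section~3 contains three lemmas. The two theorems are proved in Sections~4
and~5. Section~6 deals with Corollary~\ref{cor} and the sharpness of
\eqref{main1}.

\medskip

\noindent\textbf{Notation.\,}
The letters $C$ and $c$ denote positive absolute constants, which may change
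from line to line unless they carry an index. We write $U\ls W$ for $U\le CW$,
and $U\simeq W$ if also $W\ls U$. Balls are open. The law of $X_t$ started at $x$
is $\nu_{x,t}$.

\section{The diffusion semigroup}

The following facts can be found in \cite[Sect.~2.3]{W2} and, for the symmetric
case, in \cite[Ch.~3--5]{BGL}. The inequality \eqref{wang} is due to Wang
\cite{W1}, and \eqref{herbst} follows from the local logarithmic Sobolev
inequality by Herbst's argument.

\begin{prop}\label{known}
Assume \eqref{curv}. For bounded Lipschitz functions $f$,
\begin{equation}\label{lip}
\Lip(P_tf)\le e^{Kt}\Lip(f),\qquad t>0.
\end{equation}
There is an absolute constant $C_0\ge1$ such that, for $0<t<\tau$ and bounded
Borel functions $f$,
\begin{align}
P_te^{\theta f}&\le\exp\big(\theta P_tf+C_0\,\theta^2t\Lip(f)^2\big),
\qquad\theta\in\rr,\label{herbst}\\
\Lip(P_tf)&\le C_0\,t^{-1/2}\|f\|_\infty,\label{smooth}\\
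(P_tf(x))^2&\le e^{C_0d(x,y)^2/t}\,P_t(f^2)(y),\qquad x,y\in M.\label{wang}
\end{align}
In the symmetric case, one also has for $f>0$
\begin{equation}\label{rlsi}
t\,\frac{|\nabla P_tf|^2}{P_tf}\le C_0\big(P_t(f\ln f)-P_tf\,\ln P_tf\big).
\end{equation}
\end{prop}

By \eqref{herbst} and truncation, a $1$-Lipschitz function $f$ with finite mean
satisfies
\begin{equation}\label{conc}
\nu_{x,t}\{|f-P_tf(x)|>a\}\le2e^{-a^2/(4C_0t)},\qquad a>0,\quad0<t<\tau.
\end{equation}
Hence there is an absolute constant $c_1\in(0,1)$ such that
\begin{equation}\label{square}
P_t\big(e^{c_1f^2/t}\big)(x)\le2\,e^{(P_tf(x))^2/t},\qquad0<t<\tau.
\end{equation}

Suppose that $N<\infty$, $0<s<\tau$ and $\rho\ge2\sqrt{Ns}$. Markov's inequality
gives $\nu_{z,s}(B(z,\rho))\ge1/2$, and so by \eqref{wang}
\begin{equation}\label{ball}
P_s\chi_{B(z,\rho)}(y)\ge\tfrac14\,e^{-C_0d(z,y)^2/s},\qquad y,z\in M.
\end{equation}

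\section{Auxiliary lemmas}

\begin{lem}\label{lower}
One has $N\ls A^2$ and $N\ls H$.
\end{lem}

\begin{proof}
Fix $x\in M$ and $R>0$, and let
\begin{equation}\label{fm}
f=\min\{d(x,\cdot),R\},\qquad m(t)=P_tf(x).
\end{equation}
Then $m(t)\to0$ as $t\to0$. By \eqref{conc}, we can choose $C_1$ so that the set
$E_t=\{|f-m(t)|\le C_1\sqrt t\}$ satisfies $\nu_{x,t}(E_t)\ge7/8$ for
$0<t<\tau$.

Assume $A<\infty$, and let $s=te^{-1/(2A)}$. The definition of $A$, applied to
$\chi_{E_s}$, yields
$$\nu_{x,t}(E_s)\ge\nu_{x,s}(E_s)-A\ln(t/s)\ge3/8.$$
Thus $E_s$ meets $E_t$, and $|m(t)-m(s)|\le2C_1\sqrt t$. Iteration gives
$$m(t)\le2C_1\sqrt t\,\sum_{j\ge0}e^{-j/(4A)}\ls A\sqrt t.$$

Assume instead $H<\infty$. Then $\nu_{x,t}(E_{t/2})\ge\frac78e^{-H}$. By
\eqref{conc}, the set $E_{t/2}$ must contain a point where
$|f-m(t)|\ls\sqrt{Ht}$. Hence $|m(t)-m(t/2)|\ls\sqrt{Ht}$, and summation shows
that $m(t)\ls\sqrt{Ht}$.

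In both cases, it only remains to let $R\to\infty$.
\end{proof}

The next lemma describes how a lower bound spreads from a small ball.

\begin{lem}\label{spread}
There is an absolute constant $\beta>0$ with the following property. Let
$N<\infty$, $0<t<\tau/2$ and $r,s\in(0,t]$. If $f\ge0$ is bounded and
$P_rf\ge m$ in $B(z,\sqrt{Ns})$, then
$$P_{2t}f(y)\ge m\Big(\frac st\Big)^{\beta N}
\exp\Big(-CN-2C_0\frac{d(z,y)^2}t\Big),\qquad y\in M.$$
\end{lem}

\begin{proof}
Set $\rho_j=2^j\sqrt{Ns}$ and $s_j=4^js/100$. Let $k$ be the smallest integer
with $4^ks\ge8t$. Then $4^ks<32t$, so that $k\le3+\log_4(t/s)$ and
$\sum_{j<k}s_j<t/2$.

For $0\le j<k$, the inequality \eqref{ball} shows that
$$P_{s_j}\chi_{B(z,\rho_j)}\ge\tfrac14e^{-400C_0N}\chi_{B(z,\rho_{j+1})}.$$
With $r'=r+\sum_{j<k}s_j$, we thus have $P_{r'}f\ge me^{-CNk}$ in
$B(z,\rho_k)$. The remaining time $2t-r'$ lies in $[t/2,2t]$, and
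$\rho_k\ge2\sqrt{2Nt}$. One more application of \eqref{ball} gives the
assertion.
\end{proof}

In the last lemma, $N$ may be infinite.

\begin{lem}\label{trap}
Let $Z=-\nabla V$ and $1\le N'<N$. There exist $x\in M$, $s\in(0,\tau)$,
$h>0$ and an open set $\Omega$ such that $h^2\ge N's/4$ and
\begin{enumerate}
\item[\rm(i)] $B(x,h/32)\subset\Omega$;
\item[\rm(ii)] $w_\Omega(x)\gs s$;
\item[\rm(iii)] $\lambda(\Omega)\gs h^2/s^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $x$, $R$ and $t_0<\tau$ so that $m(t_0)^2>N't_0$, with $f$ and $m$ as in
\eqref{fm}. There is a smooth function $\varphi\ge f^2$ which vanishes at $x$ and
is constant outside a compact set. Since
$m(t)^2\le P_t\varphi(x)\le t\|L\varphi\|_\infty$, the number
$$\Phi=\sup_{0<t\le t_0}m(t)/\sqrt t$$
is finite. Pick $s\le t_0$ with $m(s)\ge\Phi\sqrt s/2$, and let $h=m(s)$. Then
$h^2\ge N's/4$.

Because of \eqref{lip} and the bounds $0\le f\le R$,
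\begin{equation}\label{near}
|P_rf(y)-m(r)|\le e^{Kr}f(y),\qquad y\in M,\quad r>0.
\end{equation}
Integration against $\nu_{x,u}$ gives $m(r+u)\le m(r)+e^{Kr}m(u)$. Put
$t=s/192^2$, and divide $[0,r]$ into $\lceil r/t\rceil$ equal parts. We obtain
$$m(r)\le(1+r/t)\,e^{Kr}\,\Phi\sqrt t,\qquad r>0.$$
Now define
$$g=\frac1t\int_0^\infty e^{-r/t}P_rf\,dr,\qquad\Omega=\{g<h/8\}.$$
The function $g$ is bounded and nonnegative. Since $Kt\le1/2$, it satisfies
$\Lip(g)\le2$ and
$$g(x)\le\Phi\sqrt t\int_0^\infty(1+u)e^{-u/2}\,du=6\Phi\sqrt t\le h/16.$$
This proves (i).

Since $f\ge0$, we have $e^{-r/t}P_rg\le g$, and $e^{-r/t}g(X_r)$ is a bounded
supermartingale. Optional stopping yields
$$\frac h8\,\E_xe^{-\sigma_\Omega/t}\le g(x)\le\frac h{16}.$$
By Jensen's inequality, $w_\Omega(x)\ge t\ln2$, which is (ii).

For (iii), observe that \eqref{near} implies $P_sf\ge h-3f$ in $M$. The averaging
operator which takes $f$ to $g$ is positive, preserves constants and commutes
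with $P_s$. Hence $P_sg\ge h-3g$, and
$$P_sg-g\ge h/2\quad\text{in }\Omega.$$
Let $\psi=e^{-\theta g}$ with $\theta=h/(16C_0s)$. In $\Omega$, the inequality
\eqref{herbst} then gives
$$\frac{P_s\psi}\psi\le\exp\Big(-\frac{\theta h}2+4C_0\theta^2s\Big)
=\exp\Big(-\frac{h^2}{64C_0s}\Big).$$
Take $u\in C_c^\infty(\Omega)$ with $\int u^2\,d\mu=1$. We claim that
$$\exp\Big(-s\int|\nabla u|^2\,d\mu\Big)\le\int u\,P_su\,d\mu
\le\int u^2\,\frac{P_s\psi}\psi\,d\mu.$$
The first inequality is Jensen's, for the spectral measure of $u$. The second
comes from the symmetry of $p_s$ and
$$2u(y)u(z)\le u(y)^2\,\frac{\psi(z)}{\psi(y)}+u(z)^2\,\frac{\psi(y)}{\psi(z)}.$$
It follows that $\lambda(\Omega)\ge h^2/(64C_0s^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In view of Lemma~\ref{lower}, we may assume that $N<\infty$. We have to prove
that $A\ls N$ and that \eqref{harnack} holds. The case $y=x$ of \eqref{harnack}
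gives $H\ls N$.

\medskip

\noindent{\it The estimate $A\ls N$.}\,
Let $\|f\|_\infty\le1$ and $0<t<\tau$. For $u<\tau$, \eqref{smooth} implies
$$\|(P_u-I)P_tf\|_\infty\le\Lip(P_tf)\sqrt{Nu}\ls\sqrt{Nu/t}.$$
For $u\ge\tau$, the resulting bound is trivial. We apply it three times. This
shows that the function $F(r)=P_{3t+r}f(x)$, $r\ge0$, has third modulus of
smoothness
$$\omega_3(F,u)\ls\min\{1,(Nu/t)^{3/2}\}.$$
Marchaud's inequality \cite[Ch.~2, Sect.~8]{DL} states that a bounded continuous
function on a half-line satisfies
$$\omega_1(F,u)\ls u\int_u^\infty\omega_3(F,v)\,\frac{dv}{v^2}.$$
Therefore $|F'(0)|\ls N/t$, and $A\ls N$.

\medskip

\noindent{\it The Harnack inequality.}\,
By monotone convergence, we may take $f\ge0$ bounded. Fix $y$ and $t<\tau/2$, and
set
$$\kappa=2C_0+1,\qquad\delta=\frac{c_1}{9\kappa^2+3\kappa},\qquad
t_0=(1-\delta)t.$$
With $\beta$ from Lemma~\ref{spread}, consider the finite quantity
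$$W=\sup_{z\in M,\ t_0<r\le t}\Big(\frac{r-t_0}t\Big)^{\beta N}
e^{-\kappa d(z,y)^2/t}\,P_rf(z).$$
It is enough to show that
\begin{equation}\label{W}
W\le e^{CN}P_{2t}f(y),
\end{equation}
since the choice $(z,r)=(x,t)$ then gives \eqref{harnack}.

Assume $W>0$, and choose $(z,r)$ at which the expression is at least $W/2$. Write
$$m=P_rf(z),\qquad s=\frac{r-t_0}2,\qquad a=d(z,y),\qquad G=P_{r-s}f,$$
and $\xi=d(z,\cdot)$. The definition of $W$ at time $r-s$ shows that
$$G\le2^{1+\beta N}\,m\,e^{\kappa(2a\xi+\xi^2)/t}\quad\text{in }M.$$
Since $s\le\delta t$,
$$\frac{3\kappa(2a\xi+\xi^2)}t\le\frac{a^2}t+\frac{(9\kappa^2+3\kappa)\xi^2}t
\le\frac{a^2}t+\frac{c_1\xi^2}s.$$
Let $z'\in B(z,\sqrt{Ns})$. Then $P_s\xi(z')\le2\sqrt{Ns}$, and \eqref{square}
leads to
$$P_s(G^3)(z')\le m^3\,e^{CN+a^2/t}.$$
On the other hand, \eqref{wang} and the Cauchy--Schwarz inequality give
$$m^4=(P_sG(z))^4\le e^{2C_0N}\big(P_s(G^2)(z')\big)^2
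\le e^{2C_0N}\,P_sG(z')\,P_s(G^3)(z').$$
We conclude that $P_rf=P_sG\ge m\,e^{-CN-a^2/t}$ in $B(z,\sqrt{Ns})$. Now
Lemma~\ref{spread} yields
$$P_{2t}f(y)\ge m\Big(\frac st\Big)^{\beta N}e^{-CN-\kappa a^2/t}\ge e^{-CN}W.$$
This is \eqref{W}, and Theorem~\ref{thm1} follows.

\section{Proof of Theorem \ref{thm2}}

By Theorem~\ref{thm1}, we already know that $H\simeq N\ls A^2$. We shall
repeatedly use the invariance $\int P_tf\,d\mu=\int f\,d\mu$.

\medskip

\noindent{\it The estimates $N\ls T$ and $N\ls D$.}\,
There is nothing to prove if $N=1$. Otherwise, let $1\le N'<N$ and take $x$, $s$,
$h$, $\Omega$ from Lemma~\ref{trap}. Since $s<\tau$, parts (ii) and (iii) give
$T\gs h^2/s\gs N'$.

To estimate $D$, let $r=\varepsilon h$, where $\varepsilon\le1/128$ will be
chosen below. Set
$$k=\lceil D+r^2/\tau\rceil,\qquad r_j=(1+j/k)\,r,$$
assuming as we may that $D<\infty$. Since $\mu(B(x,r_k))\le e^k\mu(B(x,r_0))$,
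there is some $0\le j<k$ with $\mu(B(x,r_{j+1}))\le e\,\mu(B(x,r_j))$. Consider
the function which equals $1$ in $B(x,r_j)$, vanishes outside $B(x,r_{j+1})$ and
is affine in $d(x,\cdot)$ in between. By (i), it has compact support in $\Omega$.
Hence $\lambda(\Omega)\le e\,k^2/r^2$. A comparison with (iii) shows that, for an
absolute constant $c_2>0$,
$$c_2\,\varepsilon\,\frac{h^2}s\le k\le2D+\varepsilon^2\,\frac{h^2}s.$$
With $\varepsilon=\min\{1/128,c_2/2\}$, we get $D\gs h^2/s\gs N'$. Now let
$N'\to N$.

In the rest of the section, we assume that $N<\infty$.

\medskip

\noindent{\it The estimate $D\ls N$.}\,
Let $0<\rho<2\sqrt{N\tau}$ and $r\ge\rho$. Given $y\in B(x,r+\rho)$, we can find a
point $z$ on a minimizing geodesic from $x$ to $y$ such that
$B(z,\rho)\subset B(x,r)$ and $d(z,y)\le2\rho$. With $s=\rho^2/(4N)$, the
inequality \eqref{ball} gives $P_s\chi_{B(x,r)}(y)\ge e^{-CN}$. Integrating in
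$y$, we obtain
\begin{equation}\label{growth}
\mu(B(x,r+\rho))\le e^{CN}\mu(B(x,r)).
\end{equation}
If $r\le\sqrt{N\tau}$, we take $\rho=r$. Otherwise, we iterate \eqref{growth} with
$\rho=\sqrt{N\tau}$. In either case,
$$\ln\frac{\mu(B(x,2r))}{\mu(B(x,r))}\le CN+C\sqrt N\,\frac r{\sqrt\tau}
\le CN+\frac{r^2}\tau.$$

\medskip

\noindent{\it The estimate $T\ls N$.}\,
Let $\lambda=\lambda(\Omega)>0$ and $t=(16C_0+2)N/\lambda$. If $2t\ge\tau$, then
$\lambda\tau\ls N$, as required. Suppose that $2t<\tau$. For $x\in\Omega$, put
$B=B(x,4\sqrt{2Nt})$, so that $\Prob_x(X_{2t}\notin B)\le1/4$.

Let $P_t^\Omega$ be the semigroup killed on leaving $\Omega$, and
$F=P_t^\Omega\chi_B$. Then $\int F^2\,d\mu\le e^{-2\lambda t}\mu(B)$. We average
\eqref{wang} over $y\in B$ and find that
$$\Prob_x(\sigma_\Omega>2t,\ X_{2t}\in B)\le P_tF(x)
\le e^{16C_0N-\lambda t}\le\tfrac14.$$
Thus $\Prob_x(\sigma_\Omega>2t)\le1/2$ for every $x\in\Omega$. The Markov property
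now gives $\sup w_\Omega\le4t\ls N/\lambda$.

\medskip

\noindent{\it The Gaussian bounds.}\,
Let $t<\tau/2$ and $B=B(x,2\sqrt{Nt})$. In terms of the kernel, \eqref{harnack}
implies that $p_t(x,y)\le e^{CN}p_{2t}(z,y)$ for $z\in B$. Hence
$$\mu(B)\,p_t(x,y)\le e^{CN}\nu_{y,2t}(B)\le e^{CN-cd(x,y)^2/t},$$
where the last step is \eqref{square} with $f=d(y,\cdot)$. Also by
\eqref{harnack},
$$p_{t/2}(z,x)\le e^{CN+Cd(x,y)^2/t}\,p_t(y,x),\qquad z\in B.$$
Since $\nu_{x,t/2}(B)\ge1/2$, integration over $B$ gives the lower bound in
\eqref{gauss}.

\medskip

\noindent{\it The estimate $A^2\ls N$.}\,
Fix $x$ and $t<\tau/4$, let $B$ be as in the preceding step, and write
$q_1=p_t(x,\cdot)$ and $q_2=p_{2t}(x,\cdot)=P_tq_1$. By \eqref{gauss} and
\eqref{growth}, these functions are bounded and
$$\big|\ln\big(\mu(B)\,q_i\big)\big|\ls N+d(x,\cdot)^2/t,\qquad i=1,2.$$
Moreover, \eqref{conc} shows that $\int d(x,\cdot)^2q_i\,d\mu\ls Nt$. Thus
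$q_i\ln q_i$ is integrable, and its integral differs from $-\ln\mu(B)$ by at most
$CN$. We apply \eqref{rlsi} to $q_1$ and integrate, to get
$$\Big(\int|\nabla q_2|\,d\mu\Big)^2\le\int\frac{|\nabla q_2|^2}{q_2}\,d\mu
\le\frac{C_0}t\int(q_1\ln q_1-q_2\ln q_2)\,d\mu\ls\frac Nt.$$
Let $f\in L^2(\mu)$ with $\|f\|_\infty\le1$. Both $q_2$ and $P_{2t}f$ belong to the
$L^2$ domain of $L$. Together with \eqref{smooth}, this gives
$$|LP_{4t}f(x)|=\Big|\int q_2\,LP_{2t}f\,d\mu\Big|
=\Big|\int\langle\nabla q_2,\nabla P_{2t}f\rangle\,d\mu\Big|\ls\frac{\sqrt N}t.$$
Consequently, $|P_uf(x)-P_sf(x)|\ls\sqrt N\ln(u/s)$ for $0<s<u<\tau$. By
dominated convergence, this extends to all Borel functions with
$\|f\|_\infty\le1$. Hence $A\ls\sqrt N$, which completes the proof of
Theorem~\ref{thm2}.

\section{Euclidean drifts and two examples}

\begin{proof}[Proof of Corollary \ref{cor}]
The assumption on $b$ is \eqref{curv} for $M=\rr^n$, and we take
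$\tau=1/(K+1)$. If $b$ is bounded, then
$\E_x|X_t-x|\le\sqrt{2nt}+t\|b\|_\infty$. Thus $N<\infty$, and $A<\infty$ by
Theorem~\ref{thm1}.

Conversely, let $A<\infty$, so that $N<\infty$. Put $t=\tau/2$ and
$\rho=2\sqrt{Nt}$. Given $x$ with $b(x)\ne0$, start the diffusion at
$z=x-\rho\,b(x)/|b(x)|$. For $r\le t$, the definition of $N$ and \eqref{conc} give
$$\E_z\langle X_r-x,b(x)\rangle\le-\frac\rho2\,|b(x)|,\qquad
\E_z|X_r-x|^2\ls Nt.$$
The function $\varphi(y)=|y-x|^2$ satisfies
$$L\varphi(y)\le2n+2K|y-x|^2+2\langle y-x,b(x)\rangle.$$
We apply Dynkin's formula up to the exit times from large balls, and let their
radii tend to infinity. As $Kt\le1$, dominated convergence leads to
$$0\le\rho^2+2nt+CNt-\rho\,t\,|b(x)|.$$
This bounds $|b(x)|$ independently of $x$.
\end{proof}

We finally check that neither bound for $A$ in \eqref{main1} can be improved. In
both examples, $K=0$ and $\tau=\infty$.

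For the Laplacian in $\rr^n$, one has $N\simeq n$, and Theorem~\ref{thm2} gives
$A\simeq N^{1/2}$.

On the circle $\rr/2\pi\mathbb Z$, let $L=d^2/dx^2+v\,d/dx$ with $v\ge1$. Here
$$\E_x\,d(x,X_t)\le\min\{\pi,\ vt+\sqrt{2t}\},$$
so that $N\ls v$. With $f(x)=\sin x$, we have $P_tf(x)=e^{-t}\sin(x+vt)$, and the
choice $t=1$ shows that $A\ge v/e$. Thus $A\simeq N\simeq v$. The invariant
measure is arc length for every $v$. This example therefore also shows that
\eqref{main2} requires symmetry.

\end{document}
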